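\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPb}{\overline{\mathbb{CP}^2}}
\newcommand{\SW}{\mathcal{SW}}

\begin{document}

\title{Exotic 4--manifolds with $b_2^+=3$ from one fiber sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Stipsicz and Szab\'o that
$3\CP\#9\CPb$ has infinitely many smooth structures. The examples come from
one fiber sum followed by one knot surgery, and no group presentation is
needed to see that they are simply connected. The same argument applies to
$3\CP\#8\CPb$ and $3\CP\#7\CPb$.
\end{abstract}

\maketitle

\section{Introduction}

Knot surgery \cite{FSknot} turns a symplectic 4--manifold with $b_2^+>1$ into
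infinitely many smooth manifolds of the same homeomorphism type, provided it
contains a torus of square zero with simply connected complement. The
difficulty is to find such a manifold and such a torus when the Euler
characteristic is small. Stipsicz and Szab\'o \cite{SS} reached $b_2^+=3$,
$b_2^-=9$ by another route. They found a special elliptic fibration on the
$K3$ surface, performed three knot surgeries in double node neighborhoods, blew
up five times, and rationally blew down a chain of fifteen spheres. J.~Park
\cite{Park} then treated $b_2^-=8$. Symplectic sums of pieces with infinite
fundamental group, promoted by Fintushel and Stern \cite{FSsame} and applied to
small manifolds by Akhmedov \cite{A}, later gave all values $b_2^-\geq 4$
\cite{ABP, AP1, AP2, BK}; see also the recent paper \cite{BK2}. In those
constructions most of the work goes into the fundamental group. The aim of this
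note is to give a proof of the following result in which that step takes only a
few lines.

\begin{thm}[Stipsicz--Szab\'o \cite{SS}]\label{t:main}
Infinitely many pairwise nondiffeomorphic smooth 4--manifolds are homeomorphic
to $3\CP\#9\CPb$.
\end{thm}

Tilting one torus in the construction lowers $b_2^-$ without affecting the
argument. In this way we recover a further known result \cite{ABP, AP2}, which
contains the second theorem of \cite{SS}.

\begin{thm}\label{t:more}
For each $k\in\{7,8,9\}$, infinitely many pairwise nondiffeomorphic irreducible
symplectic 4--manifolds are homeomorphic to $3\CP\#k\CPb$.
\end{thm}

The closest earlier proof of Theorem~\ref{t:main}, and the simplest we know of,
is that of Akhmedov, Baykur and B.~D.~Park \cite{ABP}; compare also Baldridge
and Kirk \cite{BK}. There one first builds an exotic $\CP\#5\CPb$ from two
blown--up 4--tori, by a genus--2 sum and four Luttinger surgeries, and shows
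that a presentation with eight generators defines the trivial group. A second
sum, with a third blown--up 4--torus, gives the required Betti numbers, and
further torus surgeries give the infinite family.

We use two pieces and a single sum, along a surface of genus three. The pieces
are blow--ups of $T^4$ and of the product of a circle with a mapping torus. The
fundamental group we have to kill is a quotient of the groups of both pieces,
so it inherits central elements from both. The gluing is chosen so that these
elements force it to be abelian, after which first homology shows that it is
trivial. Beyond the basic operations of symplectic topology, the proof of
Theorem~\ref{t:main} quotes only Freedman's theorem, Taubes' nonvanishing
theorem and the knot surgery formula.

The ingredients have all been used before. Smoothing coordinate tori in $T^4$
and blowing up goes back to Gompf \cite{G}. The union of a fiber and a section
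of a surface bundle is smoothed in \cite{AP1} and, in higher genus, in
\cite{ABBKP}. Gluings in which each side kills the generators of the other occur
in \cite{A, ABP}, and Lagrangian tori of $T^4$ are carried through a sum in
\cite{ABP, APSY, BK}. Our contribution is the choice of the genus--3 sum and the
proof of Proposition~\ref{p:top}. We do not claim that the resulting manifolds
differ from all earlier examples.

\section{Symplectic sums and knot surgery}

All homology groups have integer coefficients. A positive transverse
intersection point of two symplectic surfaces in a symplectic 4--manifold can
be \emph{smoothed}: inside a small ball the two disks are replaced by an
annulus, called the neck, and the new surface is symplectic. After a homotopy
supported in these balls, the inclusion of a smoothed configuration becomes the
map onto the original configuration that pinches the core of each neck to a
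point. This pinching map is onto on fundamental groups. One can also blow up
symplectically at a point of a symplectic surface, or at a positive transverse
intersection point of two of them, and the proper transforms are again
symplectic. See \cite{G} and \cite[Chapter~10]{GS} for these operations.

For $i=1,2$ let $Y_i$ be a closed symplectic 4--manifold, and let
$S_i\subset Y_i$ be a closed connected symplectic surface of genus $g$ and
square $k_i$, where $k_1\geq 0$ and $k_2>0$. Let $\psi\colon S_1\to S_2$ be an
orientation preserving diffeomorphism. Blow up $k_i$ points of $S_i$, so that
its proper transform has a neighborhood $S_i\times D^2$. Remove the interiors of
these neighborhoods, and identify the boundaries by
$(x,z)\mapsto(\psi(x),\bar z)$. We call the result $X$ the \emph{blown--up sum}
of $Y_1$ and $Y_2$ along $\psi$. By Gompf's theorem \cite{G} it has a symplectic
form, which agrees up to scale with the given forms away from $S_1$ and $S_2$.
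Its Euler characteristic and signature are
\begin{equation}\label{e:numbers}
\begin{aligned}
e(X)&=e(Y_1)+e(Y_2)+k_1+k_2+4g-4,\\
\sigma(X)&=\sigma(Y_1)+\sigma(Y_2)-k_1-k_2 .
\end{aligned}
\end{equation}
A torus $T\subset Y_1$ disjoint from $S_1$ can be regarded as a torus in $X$.
The next observation is standard; compare \cite[Section~3]{BK}.

\begin{lem}\label{l:vk}
Suppose that $\pi_1(S_1)\to\pi_1(Y_1-T)$ and $\pi_1(S_2)\to\pi_1(Y_2)$ are onto.
Then there are surjections
\[
\pi_1(Y_1-T)\longrightarrow\pi_1(X-T)\longleftarrow\pi_1(Y_2)
\]
which agree on $\pi_1(S_1)$, identified with $\pi_1(S_2)$ by $\psi$.
\end{lem}

\begin{proof}
The space $X-T$ is the union of two pieces along $S_1\times\partial D^2$, and
their fundamental groups generate $\pi_1(X-T)$. The meridian
$\{\mathrm{pt}\}\times\partial D^2$ is trivial in $\pi_1(X-T)$: since $k_2>0$,
it bounds a punctured exceptional sphere. Killing the meridian in the groups of
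the two pieces has the same effect as putting back $S_i\times D^2$, and so gives
$\pi_1(Y_1-T)$ and $\pi_1(Y_2)$. Thus these two groups map to $\pi_1(X-T)$, the
maps agree on $\pi_1(S_1)$, and their images generate. By hypothesis both images
equal the image of $\pi_1(S_1)$, so both maps are onto.
\end{proof}

Now let $X$ be any closed, oriented, simply connected smooth 4--manifold with
$b_2^+>1$. Its Seiberg--Witten invariant is a finite sum
$\SW_X=\sum_\kappa SW_X(\kappa)e^\kappa$ in the group ring of $H_2(X)$, and the
classes $\kappa$ with nonzero coefficient are called \emph{basic}. Orientation
preserving diffeomorphisms preserve the set of basic classes. Taubes \cite{T1}
proved that $\SW_X\neq0$ when $X$ is symplectic.

Let $T\subset X$ be a torus of square zero with $\pi_1(X-T)=1$. The exact
sequence $H_2(X)\to H_2(X,X-T)\to H_1(X-T)=0$ provides a class that meets $T$
once, so $[T]$ has infinite order. For a knot $K\subset S^3$, the \emph{knot
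surgery} $X_K$ is obtained by replacing a neighborhood $T\times D^2$ with
$S^1\times(S^3-\nu K)$, so that the longitude of $K$ is glued to the meridian
of $T$.

\begin{thm}[Fintushel--Stern \cite{FSknot, FSsix}]\label{t:ks}
In this situation $X_K$ is homeomorphic to $X$ and, under the natural
identification of second homology groups,
\[
\SW_{X_K}=\pm\SW_X\cdot\Delta_K(t^2).
\]
Here $t=e^{[T]}$, and $\Delta_K$ is the symmetrized Alexander polynomial of $K$.
\end{thm}

In \cite{FSknot} the torus is also assumed to lie in a cusp neighborhood. This
is known to be unnecessary. Taubes' product formula \cite{T2} holds whenever
$[T]$ has infinite order, and in it the factor $1/(t^{-1}-t)$ of $T\times D^2$ is
replaced by the factor $\pm\Delta_K(t^2)/(t^{-1}-t)$ of $S^1\times(S^3-\nu K)$,
computed in \cite{MT}. See \cite[Lectures~2 and~3]{FSsix}.

\section{The examples with $b_2^-=9$}

One of the two pieces is a surface bundle over the torus, with the symplectic
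form of Thurston \cite{Th}.

\begin{prop}\label{p:bundle}
There is a closed symplectic 4--manifold $N=S^1\times M$ containing a symplectic
genus--2 surface $F$ and a symplectic torus $R=S^1\times m$, both of square zero
and meeting transversally in a single positive point, such that
\begin{enumerate}
\item[(a)] $\pi_1(F\cup R)\to\pi_1(N)$ is onto, and
\item[(b)] $H_1(F)\to H_1(N)$ is zero.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F$ be a closed surface of genus two with an area form $\omega_F$. Let
$\phi$ be the product of the right--handed Dehn twists along the curves
$a_1,b_1,a_2,b_2$ of a standard homology basis. We take the twists to preserve
$\omega_F$ and to be the identity near a point $p$. On the homology of each
handle $\phi$ acts by
\[
\begin{pmatrix}1&1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-1&1\end{pmatrix}
=\begin{pmatrix}0&1\\-1&1\end{pmatrix},
\]
so $\phi_*-1$ has determinant one and is an automorphism of $H_1(F)$.

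Let $M$ be the mapping torus of $\phi$, let $m\subset M$ be the circle traced by
$p$, and regard $F$ as a fiber of the bundle $N=S^1\times M\to T^2$. The sum of
$\omega_F$ and the pull--back of an area form of $T^2$ is a symplectic form on
$N$. The section $R=S^1\times m$ has a neighborhood which is a symplectic product
$T^2\times D^2$, and this gives the assertions about squares and intersections.
The fiber and a section generate the fundamental group of a bundle, which is
(a). Every $x\in H_1(F)$ is homologous in $M$ to $\phi_*x$, so the image of
$\phi_*-1$ vanishes in $H_1(N)$, which is (b).
\end{proof}

Note that $e(N)=0$, and that $\sigma(N)=0$ because a reflection of $S^1$
reverses the orientation of $N$. Smoothing $F\cup R$ gives a symplectic surface
$S'\subset N$ of genus 3 and square 2. The core of the neck cuts $S'$ into a
genus--2 part $P'$ coming from $F$ and a one--holed torus coming from $R$. In the
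latter choose a circle $\gamma'=S^1\times\{\mathrm{pt}\}$. However it is joined
to the base point, $\gamma'$ represents a central element of
$\pi_1(N)=\Z\times\pi_1(M)$.

The other piece is $T^4=\R^4/\Z^4$ with the form
$dx_1\wedge dx_2+dx_3\wedge dx_4$. Consider the symplectic tori
\[
T_1=\{x_3=x_4=0\},\quad T_2=\{x_1=x_2=0\},\quad
T_3=\{x_3=\tfrac12,\ x_4=0\},
\]
and the torus
\[
T=\{x_2=x_4=\tfrac12\},
\]
which misses all three. All four have square zero. The tori $T_1$ and $T_3$ are
disjoint, and each meets $T_2$ in one positive point. Smoothing these two points
gives a symplectic surface $S\subset T^4-T$ of genus 3 and square 4. The core of
the neck between $T_2$ and $T_3$ cuts $S$ into a genus--2 part $P$ coming from
$T_1\cup T_2$ and a one--holed torus coming from $T_3$. The latter contains the
circle $\gamma=T_3\cap\{x_1=\frac13\}$.

Both $\gamma$ and $\gamma'$ are nonseparating. By the classification of
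surfaces there is an orientation preserving diffeomorphism $\psi\colon S\to S'$
with
\[
\psi(P)=P'\qquad\text{and}\qquad\psi(\gamma)=\gamma'.
\]
Let $X$ be the blown--up sum of $T^4$ and $N$ along any such $\psi$.

\begin{prop}\label{p:top}
The complement $X-T$ is simply connected, and $X$ is homeomorphic to
$3\CP\#9\CPb$.
\end{prop}

\begin{proof}
We have $T^4-T=T^2\times H$, where $T^2$ has coordinates $(x_1,x_3)$ and $H$ is
the $(x_2,x_4)$--torus with one point removed. Hence
$\pi_1(T^4-T)=\Z^2\times\pi_1(H)$. This group is generated by the four coordinate
circles through the origin, which lie in $T_1\cup T_2$. Therefore $\pi_1(P)$, and
with it $\pi_1(S)$, maps onto $\pi_1(T^4-T)$. By
Proposition~\ref{p:bundle}(a), $\pi_1(S')$ maps onto $\pi_1(N)$. Put
$G=\pi_1(X-T)$. Lemma~\ref{l:vk} gives surjections
\[
\Z^2\times\pi_1(H)\longrightarrow G\longleftarrow\pi_1(N)
\]
which agree on $\pi_1(S)$.

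\emph{The group $G$ is abelian.} A surjection takes central elements to central
elements. So the center of $G$ contains the image of $\Z^2$, and also the image
of $\gamma$, because $\psi(\gamma)=\gamma'$ is central in $\pi_1(N)$. The circle
$\gamma$ projects diffeomorphically onto a nonseparating simple closed curve in
$H$, and so to one of two free generators of $\pi_1(H)$. Thus $G$ modulo its
center is cyclic, and $G$ is abelian.

\emph{The group $G$ is trivial.} Both surjections now factor through first
homology. The first shows that $H_1(P)\to G$ is onto. The second shows that this
same map factors through $H_1(P')\to H_1(N)$, which is zero by
Proposition~\ref{p:bundle}(b).

Since $\pi_1(X)$ is a quotient of $G$, the manifold $X$ is simply connected as
well. By \eqref{e:numbers} we have $e(X)=4+2+8=14$ and $\sigma(X)=-6$, that is,
$b_2^+=3$ and $b_2^-=9$. The intersection form is odd because its signature is
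not divisible by 8, and being indefinite it is diagonalizable. By Freedman's
theorem \cite{Fr}, closed simply connected smooth 4--manifolds with isomorphic
intersection forms are homeomorphic, and the second assertion follows.
\end{proof}

For $n\geq1$ let $K_n$ be the connected sum of $n$ trefoils, so that
$\Delta_{K_n}(t)=(t-1+t^{-1})^n$. Let $X_n$ be the result of knot surgery on $X$
along $T$ with the knot $K_n$.

\begin{prop}\label{p:sw}
Two basic classes of $X_n$ have a nonzero difference which is divisible by an
integer $d\geq 4n$.
\end{prop}

\begin{proof}
Since $X$ is symplectic, it has a basic class $\kappa$. The terms of $\SW_X$
belonging to the coset $\kappa+\Z[T]$ add up to $e^\kappa q(t)$ for a nonzero
Laurent polynomial $q$. By Theorem~\ref{t:ks}, the corresponding terms of
$\SW_{X_n}$ add up to
\[
\pm e^\kappa q(t)\,(t^2-1+t^{-2})^n .
\]
The highest and lowest exponents of $t$ in this expression differ by some
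$d\geq4n$. They give two basic classes with difference $d[T]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:top} and Theorem~\ref{t:ks}, every $X_n$ is homeomorphic to
$3\CP\#9\CPb$. The signature is nonzero, so a diffeomorphism between two of these
manifolds preserves orientation, and hence basic classes. Each $X_n$ has
finitely many basic classes, lying in a free abelian group, so there is a largest
integer dividing a nonzero difference of two of them. This integer depends only
on the diffeomorphism type of $X_n$, and by Proposition~\ref{p:sw} it tends to
infinity with $n$.
\end{proof}

\subsection{Irreducible examples with $b_2^-=7$, $8$ and $9$}
We finish by proving Theorem~\ref{t:more}. To lower $b_2^-$ we borrow from
\cite{AP2} the device of smoothing some double points of a configuration in $T^4$
and blowing up the others. For $j=1$ or $2$, replace $T_3$ by the symplectic torus
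\[
T_3=\{x_3=jx_1+\tfrac12,\ x_4=x_2+\tfrac12\}.
\]
It still misses $T$ and meets $T_2$ in one positive point, but it now meets $T_1$
transversally in $j$ positive points. Blow up these $j$ points. The proper
transforms of $T_1$ and $T_3$ are disjoint and have square $-j$. Smoothing their
intersections with $T_2$ gives a surface $S\subset T^4\#j\CPb$ of genus 3 and
square $4-2j\geq0$. Define $P$, $\gamma$ and $\psi$ as before, and let $X$ be the
blown--up sum of $T^4\#j\CPb$ and $N$ along $\psi$. By \eqref{e:numbers},
\[
e(X)=14-j,\qquad \sigma(X)=-6+j .
\]
Blowing up does not change the fundamental group of the complement of $T$, and
$\gamma$ projects diffeomorphically onto the nonseparating circle
$x_4=x_2+\frac12$ of $H$. So the proof of Proposition~\ref{p:top} shows that
$\pi_1(X-T)=1$ and that $X$ is homeomorphic to $3\CP\#(9-j)\CPb$. As above, the
knot surgeries $X_n$ are homeomorphic to $X$ and represent infinitely many
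diffeomorphism types.

It remains to see that, in all three cases, the $X_n$ can be taken to be
symplectic and irreducible. We use two results. By Usher \cite{U}, a symplectic
sum along surfaces of positive genus is minimal if neither summand is an
$S^2$--bundle and neither contains a symplectic $(-1)$--sphere disjoint from its
surface. By Hamilton and Kotschick \cite{HK}, a simply connected minimal
symplectic 4--manifold is irreducible.

The summands of $X$ are blow--ups of the aspherical manifolds $T^4$ and $N$.
They have nonzero signature, so they are not $S^2$--bundles. By asphericity, the
class of any sphere in them is a combination of the exceptional classes. A
$(-1)$--sphere therefore represents one of these classes up to sign, and so has
intersection number $\pm1$ or $\pm2$ with the surface used in the sum. Hence $X$
is irreducible, and in particular it contains no smooth $(-1)$--sphere.

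The torus $T\subset X$ is Lagrangian and nonzero in real homology, so it becomes
symplectic after a small perturbation of the form \cite[Lemma~1.6]{G}. Since
$K_n$ is fibered, the knot surgery can then be carried out as a symplectic sum of
$X$ with $S^1\times S^3_0(K_n)$, where $S^3_0(K_n)$ is the 0--surgery on $K_n$
\cite{FSknot}. The second summand is aspherical, so the same two results show
that $X_n$ is irreducible. This proves Theorem~\ref{t:more}. \qed

\end{document}
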